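\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\rmD}{\mathrm{D}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\HE}{\mathrm{HE}}
\newcommand{\HY}{\mathrm{HY}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Quandle cohomology is an Ext, and Yang--Baxter deformation cohomology is a Quillen cohomology}
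\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Szymik proved that rack and quandle cohomology with trivial coefficients agrees with Quillen cohomology. We extend this to all Beck modules, and we show that both sides are Ext groups: the cotangent complex of every rack and every quandle is homotopically discrete. In particular, the higher Alexander--Beck modules of knots vanish. We then prove a comparison theorem for all non-degenerate set-theoretic solutions of the Yang--Baxter equation. The Quillen cohomology of biracks and biquandles, with arbitrary coefficients, is a set-theoretic form of Eisermann's deformation cohomology.

\medskip\noindent MSC: 18G50 (16T25, 18C10, 18G15, 57K12)

\medskip\noindent Keywords: Racks, quandles, biquandles, Beck modules, cotangent complex
\end{abstract}

\section*{Introduction}

Racks and quandles turn the Reidemeister moves into algebra, and they supply basic examples of solutions of the Yang--Baxter equation. Their cohomology groups were first defined by explicit complexes~\cite{FRS,CJKLS}. Szymik~\cite{Szymik} found the reason behind these complexes: when the coefficients are an abelian group, they compute Quillen cohomology, shifted by one degree.

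Quillen's theory accepts many more coefficients, namely all Beck modules. Andruskiewitsch and Gra\~na~\cite{AG} and Jackson~\cite{Jackson:ext,Jackson:hom} have written down cohomology groups~$\rmH^*(X;M)$ in that generality, but Szymik's comparison does not cover them. We remove this restriction and find that more is true. The following summarizes Proposition~\ref{prop:omega} and Theorem~\ref{main:racks}.

\begin{theoremA}
Let $X$ be a rack or a quandle, with associated group $A$. For all Beck modules $M$ over $X$ and all $n\geqslant0$ there are natural isomorphisms
\[
\rmH^{n+1}(X;M)\cong\rmD^n(X;M)\cong\Ext^n_X(\Omega(X),M),
\]
where $\rmD^*$ is Quillen cohomology. The cotangent complex of $X$ is equivalent to the single module $\Omega(X)\cong X\times\bbZ A$.
\end{theoremA}

To our knowledge, the description by Ext is new even for trivial coefficients. Andruskiewitsch and Gra\~na~\cite[Sec.~4.1]{AG} expected that their cohomology could be computed inside the category of modules, and Theorem~A confirms this for the category of Beck modules. Szymik~\cite{Szymik} wondered whether the derived functors of the Alexander--Beck module might classify knots. It turns out that all of them vanish in positive degrees.

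Racks are special among the non-degenerate set-theoretic solutions of the Yang--Baxter equation. The general ones are called biracks, and biquandles are to them what quandles are to racks. The usual cohomology of these objects, due to Carter, Elhamdadi, and Saito~\cite{CES}, differs from their Quillen cohomology already for the singleton (Example~\ref{ex:point}). The correct groups~$\HE^*(X;M)$ come from transporting Eisermann's deformation complex for linear solutions~\cite{Eisermann} to sets. The following is Theorem~\ref{main:biracks}.

\begin{theoremB}
Let $X$ be a birack or a biquandle. For all Beck modules $M$ over~$X$ and all $n\geqslant0$ there is a natural isomorphism $\HE^{n+1}(X;M)\cong\rmD^n(X;M)$.
\end{theoremB}

Like Szymik, we pass from free objects to all objects with a double complex, following Barr and Beck~\cite{BB}. The work therefore lies in proving vanishing for free objects. Szymik could quote this from~\cite{FRS,FGG} for trivial coefficients. For Theorem~A we obtain it instead from a construction that kills all higher cocycles of any rack or quandle. For Theorem~B we have to determine the free biracks and biquandles. Here we build on the derived racks and bijective cocycles of Soloviev~\cite{Soloviev} and Lu, Yan, and Zhu~\cite{LYZ}, and on the idea of Lebed and Vendramin~\cite{LV} to rewrite complexes with the `guitar map.' Other sequels to the theory of rack homology take different directions: Lawson and Szymik~\cite{LS} refine it to stable homotopy theory, and Nosaka~\cite{Nosaka} studies it through loop spaces.

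Section~\ref{sec:Quillen} recalls Quillen cohomology and a criterion for recognizing it. Section~\ref{sec:racks} treats the cohomology of racks and quandles, and Section~\ref{sec:biracks} that of biracks and biquandles. Both comparison theorems are proved in Section~\ref{sec:comparison}, and Section~\ref{sec:consequences} draws some consequences.


\section{Quillen cohomology}\label{sec:Quillen}

In this section $\bfT$ is the category of models of an algebraic theory and $X$ is an object of $\bfT$. We refer to~\cite{Quillen,Szymik} for background.

\subsection{Modules and derivations}

A {\em Beck module} over $X$, or {\em $X$-module}, is an abelian group object $M\to X$ in the category $\bfT_X$ of models over $X$. Thus the fibers $M_x$ are abelian groups, and every operation of $M$ is additive on products of fibers. The $X$-modules are the modules over a ringoid. Exactness is tested fiberwise, there are enough injectives, and each {\em evaluation functor} $M\mapsto M_x$ is represented by a projective module. If~$Y$ is a model over $X$, we also write $M$ for the pullback of $M$ to $Y$.

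A {\em derivation} is a morphism $Y\to M$ over $X$. The derivations form a group $\Der(Y;M)=\Hom_X(\Omega_X(Y),M)$, and we put $\Omega(X)=\Omega_X(X)$. If $Y$ is free, then $\Der(Y;-)$ is a product of evaluation functors, so $\Omega_X(Y)$ is projective.

Let $F_\bullet\to X$ be the cotriple resolution, in which $F_q$ is free on the set $F_{q-1}$ and $F_{-1}=X$. The {\em cotangent complex} is $\bbL(X)=\Omega_X(F_\bullet)$, and the {\em Quillen cohomology} is $\rmD^n(X;M)=\rmH^n\Der(F_\bullet;M)$.

\subsection{Acyclic models}

The following is the argument of~\cite{BB} and~\cite[Sec.~3]{Szymik} in the form that we need.

\begin{lemma}\label{lem:models}
Let $C$ be a contravariant functor from $\bfT_X$ to cochain complexes in degrees $\geqslant1$. Assume that
\begin{itemize}
\item[(a)] each $C^n$ factors through the category of sets over $X$, and
\item[(b)] $\rmH^nC(F)=0$ whenever $F$ is free and $n\geqslant2$.
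\end{itemize}
Then $\rmH^{n+1}C(X)$ is the $n$-th cohomology of the complex $\rmH^1C(F_\bullet)$. Assume also that
\begin{itemize}
\item[(c)] $C=C(-;M)$ is natural in $M$, with $\rmH^1C(Y;M)=\Der(Y;M)$, and each $C^n(Y;-)$ is a product of evaluation functors.
\end{itemize}
Then $\rmH^{n+1}C(X;M)\cong\rmD^n(X;M)$, and $\bbL(X)$ is equivalent to the complex $C_{\bullet+1}(X)$ of projective modules that represents $C^{\bullet+1}(X;-)$.
\end{lemma}

\begin{proof}
As an augmented simplicial set over $X$, the resolution has an extra degeneracy. By (a), the map $C^p(X)\to C^p(F_\bullet)$ is therefore a resolution for each $p$. By (b), so is $\rmH^1C(F_q)\to C^{\bullet+1}(F_q)$ for each $q$. Hence $C^{\bullet+1}(X)$ and $\rmH^1C(F_\bullet)$ both map quasi-isomorphically to the total complex of $C^{\bullet+1}(F_\bullet)$. Under (c), all three complexes are represented by complexes of projectives, and the two maps are represented by chain maps. Taking $M$ injective shows that these are quasi-isomorphisms.
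\end{proof}


\section{Rack and quandle cohomology}\label{sec:racks}

A {\em rack} is a set $X$ with an operation $\rhd$ for which all maps $y\mapsto x\rhd y$ are automorphisms. It is a {\em quandle} if $x\rhd x=x$ for all $x$. The {\em associated group} $A=A(X)$ is generated by $X$ with the relations $xy=(x\rhd y)x$, and it acts on $X$ from the left. We treat racks and quandles in parallel. In the quandle case, modules are taken in the category of quandles.

\subsection{Modules}

Let $M$ be an $X$-module. The group $A$ acts on $M$ by $xm=0_x\rhd m$. It also acts on the group $\Gamma M=\prod_xM_x$ of sections, by $(a\eta)(y)=a\,\eta(a^{-1}y)$. There are unique additive maps $\tau\colon M_x\to\Gamma M$ such that
\begin{equation}\label{eq:tau}
m\rhd m'=x\big(m'+\tau(m)(y)\big)\qquad(m\in M_x,\ m'\in M_y).
\end{equation}
A section $\eta$ is a derivation if and only if
\begin{equation}\label{eq:der}
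\tau(\eta(y))=y^{-1}\eta-\eta\qquad\text{for all }y\in X.
\end{equation}
We can now restate Jackson's description of modules~\cite{Jackson:ext}. The change of variables in~\eqref{eq:tau} is suggested in~\cite[Sec.~5]{Szymik:Alexander}.

\begin{lemma}\label{lem:modules}
A module over a rack $X$ is the same as a family $(M_x)$ of abelian groups with a fiberwise additive $A$-action over $X$ and additive maps $\tau\colon M_x\to\Gamma M$ such that
\begin{itemize}
\item[(M1)] $\tau(am)=a\tau(m)$ for all $a\in A$, and
\item[(M2)] every section $\eta=\tau(m)$ satisfies~\eqref{eq:der}.
\end{itemize}
In the quandle case there is the further condition
\begin{itemize}
\item[(M3)] $\tau(m)(x)=x^{-1}m-m$ for $m\in M_x$.
\end{itemize}
\end{lemma}

\begin{proof}
Both sides of $m\rhd(m'\rhd m'')=(m\rhd m')\rhd(m\rhd m'')$ are additive in $(m,m',m'')$, so we may let one variable at a time be non-zero. The variable $m''$ gives the relations of $A$, the variable $m'$ gives (M1), and then $m$ gives (M2). Condition (M3) says that $m\rhd m=m$.
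\end{proof}

The module $\Omega(X)$ is studied in~\cite{Miller,Szymik:Alexander}. It has a closed form.

\begin{proposition}\label{prop:omega}
We have $\Omega(X)\cong X\times\bbZ A$, with the operation
\[
(x,p)\rhd(y,q)=(x\rhd y,\,(1-x)p+xq).
\]
The universal derivation is $x\mapsto(x,1)$.
\end{proposition}

\begin{proof}
Here $A$ acts diagonally and $\tau(x,p)$ is the constant section $(x^{-1}-1)p$. Conditions (M1), (M2), and (M3) are immediate, and every constant section is a derivation. Let $\eta$ be a derivation with values in $M$. Then so is $p\eta$ for $p\in\bbZ A$. The map $(y,p)\mapsto(p\eta)(y)$ is additive and equivariant, and it commutes with $\tau$ by~\eqref{eq:der} for $p\eta$. It sends $(y,1)$ to $\eta(y)$, and it is the only morphism that does so because $(y,a)=a(a^{-1}y,1)$.
\end{proof}

\subsection{The complex}

For $n\geqslant1$ let $C^n(X;M)$ be the group of functions $f$ on $X^n$ with $f(u_1,\dots,u_n)\in M_{u_n}$. In the quandle case we require $f$ to be {\em normalized}, that is, zero whenever $u_i=u_{i+1}$ for some $i$. For $u\in X^{n+1}$ write
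\begin{align*}
\partial_iu&=(u_1,\dots,u_{i-1},u_{i+1},\dots,u_{n+1}),\\
\partial'_iu&=(u_1,\dots,u_{i-1},u_i\rhd u_{i+1},\dots,u_i\rhd u_{n+1}),
\end{align*}
and define
\begin{equation}\label{eq:d}
df(u)=\sum_{i=1}^n(-1)^i\big(f(\partial_iu)-u_i^{-1}f(\partial'_iu)\big)+(-1)^n\tau\big(f(\partial_{n+1}u)\big)(u_{n+1}).
\end{equation}
After the substitution $f(u_1,\dots,u_n)\mapsto u_1\cdots u_{n-1}f(u_1,\dots,u_n)$, this is the complex of~\cite[Sec.~4.1]{AG} and~\cite[Sec.~5]{Jackson:hom} in positive degrees.

\begin{definition}
We write $\rmH^n(X;M)$ for the cohomology of $C^\bullet(X;M)$.
\end{definition}

By~\eqref{eq:der} we have $\rmH^1(X;M)=\Der(X;M)$. The references add a term in degree~$0$ that depends on a base point. Omitting it does not change the groups in degrees~$\geqslant2$.

\begin{example}\label{ex:N}
A left $A$-module $N$ gives an $X$-module $X\times N$, with the diagonal action and $\tau(x,\nu)(y)=(y,\,y^{-1}\nu-\nu)$. For this module~\eqref{eq:d} reads
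\[
df(u)=\sum_{i=1}^{n+1}(-1)^i\big(f(\partial_iu)-u_i^{-1}f(\partial'_iu)\big),
\]
as in~\cite{EG}. If the action is trivial, then $\rmH^n(X;X\times N)$ is the usual rack or quandle cohomology for all $n\geqslant1$.
\end{example}

\subsection{Killing cocycles}

The next result is the key to Theorem~A.

\begin{proposition}\label{prop:kill}
For every $X$-module $M$ there is a monomorphism $j\colon M\to\widehat M$ that induces the zero map on $\rmH^n(X;-)$ for all $n\geqslant2$.
\end{proposition}

\begin{proof}
In the rack case put $\widehat M_x=M_x\oplus\Gamma M$. In the quandle case let $\widehat M_x$ be the subgroup of pairs $(m,\eta)$ with $\eta(x)=x^{-1}m-m$. In both cases $A$ acts diagonally. Every $\eta\in\Gamma M$ defines a section
\[
\widehat\eta(y)=(\eta(y),\,y^{-1}\eta-\eta)
\]
of $\widehat M$; in the quandle case this uses $y\rhd y=y$. The map $\eta\mapsto\widehat\eta$ is additive and equivariant. We set $\tau(m,\eta)=\widehat\eta$. Then (M1) holds, and (M2) holds because
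\[
\tau(\widehat\eta(y))=\widehat{y^{-1}\eta-\eta}=y^{-1}\widehat\eta-\widehat\eta.
\]
In the quandle case (M3) holds by the definition of $\widehat M_x$. So $\widehat M$ is an $X$-module.

Put $j(m)=(m,\tau(m))$. This lies in $\widehat M$, by (M3) in the quandle case. The map $j$ is injective, it is equivariant by (M1), and it commutes with $\tau$ by (M2).

Let $f\in C^{n+1}(X;M)$ be a cocycle, where $n\geqslant1$. For $w\in X^n$ let $f_w$ be the section $z\mapsto f(w,z)$, and define $g(w)=(0,f_w)$. In the quandle case we have $f_w(w_n)=0$, so that $g(w)\in\widehat M_{w_n}$, and $g$ is normalized. Thus $g\in C^n(X;\widehat M)$.

We compute $dg(u)$ for $u\in X^{n+1}$ from~\eqref{eq:d}. Only the last term contributes to the first component, which is $(-1)^nf(u)$. The second component is the section
\[
\sum_{i=1}^n(-1)^i\big(f_{\partial_iu}-u_i^{-1}f_{\partial'_iu}\big)
+(-1)^n\big(u_{n+1}^{-1}f_{\partial_{n+1}u}-f_{\partial_{n+1}u}\big).
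\]
Its value at $z$ consists of all terms of $df(u,z)$ except for the last one. Since $df=0$, that value is $(-1)^n\tau(f(u))(z)$. Hence $dg=(-1)^njf$.
\end{proof}


\section{Birack and biquandle cohomology}\label{sec:biracks}

A {\em birack} is a set $X$ with a bijection $r(x,y)=({}^xy,x^y)$ of $X^2$ that satisfies the braid relation, and for which all maps $y\mapsto{}^xy$ and $x\mapsto x^y$ are bijective. The braid group $B_n$ then acts on $X^n$, with the generator $\sigma_i$ acting by $r$ in the places $i$ and $i+1$. A {\em biquandle} is a birack in which for every $y$ there is an $x$ with $r(x,y)=(x,y)$. Any rack is a birack with $r(u,v)=(u\rhd v,u)$.

\subsection{Derived racks}

The {\em structure group} $G=G(X)$ is generated by $X$ with the relations $xy={}^xy\cdot x^y$. We use the following facts from~\cite[Thms.~2.2--2.5]{Soloviev}; see also~\cite{LYZ}.
\begin{itemize}
\item[(S1)] The maps $x\mapsto x^y$ define a right action of $G$ on $X$.
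\item[(S2)] There is a $G$-invariant rack structure $X^\rhd$ on $X$, the {\em derived rack}, such that the bijections
\[
J(x_1,\dots,x_n)=(u_1,\dots,u_n),\qquad u_i=x_i^{\,x_{i+1}\cdots x_n},
\]
carry the braid action given by $r$ to that given by $(u,v)\mapsto(u\rhd v,u)$.
\item[(S3)] There is a unique map $\pi\colon G\to A=A(X^\rhd)$ with $\pi(x)=x$ for $x\in X$ that is a {\em cocycle}, meaning $\pi(gh)=\pi(g)^h\pi(h)$. It is bijective.
\end{itemize}
Following~\cite{LV} we call the $u_i$ {\em guitar coordinates}. By (S2), the operations $\rhd$ and $x^y$ determine $r$, and $X$ is a biquandle if and only if $X^\rhd$ is a quandle. In that case $\sigma_i$ fixes a tuple if and only if $u_i=u_{i+1}$. Biracks and biquandles are models of algebraic theories, once we add the inverse bijections as operations.

\begin{lemma}\label{lem:D}
Let $\pi\colon G\to A$ be any bijective cocycle, let $X$ be a right $G$-set with an equivariant map $\epsilon\colon X\to A$, and put $\gamma=\pi^{-1}\epsilon$. Then $D(y)=y^{\gamma(y)^{-1}}$ is a bijection of $X$. In particular, $D(y)=y^{y^{-1}}$ is a bijection for every birack.
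\end{lemma}

\begin{proof}
The identity $\pi(g)^{g^{-1}}=\pi(g^{-1})^{-1}$ gives $\epsilon(Dy)^{-1}=\pi(\gamma(y)^{-1})$. So if $Dy=v$, then $y=v^{h^{-1}}$ for $h=\pi^{-1}(\epsilon(v)^{-1})$. Conversely, for any $v$ this $y$ satisfies $\epsilon(y)=(\pi(h)^{-1})^{h^{-1}}=\pi(h^{-1})$, and therefore $Dy=v$.
\end{proof}

\subsection{Two complexes}

We need several complexes of the same shape, so we isolate the formal part of Eisermann's construction~\cite[Sec.~2.1]{Eisermann}.

\begin{definition}
A {\em braided system} over a birack $X$ consists of the following data. For each $n\geqslant0$ there is a family $(T_c)_{c\in X^n}$ of abelian groups with a fiberwise additive $B_n$-action over $X^n$. Its group $V^n$ of sections is a $B_n$-module by $(\beta f)(c)=\beta f(\beta^{-1}c)$. There are also homomorphisms $T_c\to T_{(y,c)}$ and $T_c\to T_{(c,y)}$, and the induced maps $L,R\colon V^n\to V^{n+1}$ satisfy, on $V^n$,
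\[
L\sigma_i=\sigma_{i+1}L,\quad R\sigma_i=\sigma_iR,\quad LR=RL,\quad \sigma_1LL=LL,\quad\sigma_{n+1}RR=RR.
\]
A section $f$ is {\em normalized} if $f(c)\in(1-\sigma_i)T_c$ whenever $\sigma_ic=c$.
\end{definition}

Put $s_i=\sigma_i^{-1}$, and define maps $V^n\to V^{n+1}$ by
\[
L_i=s_{i-1}\cdots s_1L,\qquad R_i=s_i\cdots s_nR,\qquad d=\sum_{i=1}^{n+1}(-1)^i(L_i-R_i).
\]

\begin{lemma}
We have $d^2=0$, and the normalized sections form a subcomplex.
\end{lemma}

\begin{proof}
Let $P$ and $P'$ each stand for $L$ or $R$. For $d^2=0$ it suffices to show $P_jP'_i=P'_iP_{j-1}$ for $i<j$. Move the letters $L$ and $R$ to the right. The case $(P,P')=(L,L)$ follows from
\[
(s_{j-1}\cdots s_1)(s_i\cdots s_2)=(s_{i-1}\cdots s_1)(s_{j-1}\cdots s_2)s_1,
\]
and $(R,R)$ is its mirror image. In the case $(R,L)$ the two braids involved commute. The case $(L,R)$ follows from
\[
(s_{j-1}\cdots s_1)(s_{i+1}\cdots s_{n+1})=(s_i\cdots s_{n+1})(s_{j-2}\cdots s_1).
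\]

Let $f$ be normalized and $\sigma_ic=c$. For $j\neq i,i+1$ the braid relations give $\sigma_iP_j=P_j\sigma_k$, where $k=i$ if $j>i+1$ and $k=i-1$ if $j<i$. Hence $P_jf(c)$ is the image of a value $f(c')$ with $\sigma_kc'=c'$ under a homomorphism that carries $\sigma_k$ to $\sigma_i$. So it lies in $(1-\sigma_i)T_c$. The terms with $j=i,i+1$ add up to an element of that subgroup because $L_{i+1}=s_iL_i$ and $R_i=s_iR_{i+1}$.
\end{proof}

{\em In the biquandle case, the complex of a braided system will always mean the normalized one.}

\begin{example}\label{ex:W}
For a right $G$-module $N$ let $W^n(N)=\Map(X^n,N)$, with braids acting on the arguments only, and
\[
Lh(y,c)=h(c),\qquad Rh(c,y)=h(c)^y.
\]
We write $\HY^*(X;N)$ for the cohomology. For trivial $N$ this is the theory of~\cite{CES}. The $1$-cocycles are the maps $h$ for which $h(x)^y+h(y)$ is invariant under $r$, that is, the crossed homomorphisms on $G$. So $\HY^n(X;N)=\rmH^n(G;N)$ for $n=0,1$. If $X$ is a rack, then $W(N)$ agrees in positive degrees with the complex of Example~\ref{ex:N}, where $a\nu=\nu^{a^{-1}}$.
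\end{example}

\begin{definition}
Let $M$ be a Beck module over a birack or biquandle $X$. The {\em deformation complex} $E(X;M)$ belongs to the braided system of sections of $M^n\to X^n$, with the braid action of the birack $M$ and
\[
Lf(y,c)=(0_y,f(c)),\qquad Rf(c,y)=(f(c),0_y).
\]
We write $\HE^*(X;M)$ for its cohomology.
\end{definition}

Note that $E^0=0$. In the biquandle case the normalization is easy to describe in guitar coordinates. If $u_i=u_{i+1}=x$, then (M3) gives $m\rhd m'=m+x(m'-m)$ on $M_x$, and therefore
\begin{equation}\label{eq:norm}
(1-\sigma_i)T_u=\{\,(0,\dots,0,-xm,m,0,\dots,0)\mid m\in M_x\,\},
\end{equation}
with the two displayed entries in the places $i$ and $i+1$. The subgroups~\eqref{eq:norm} for two different values of $i$ intersect trivially.

\begin{lemma}\label{lem:low}
We have $\HE^1(X;M)=\Der(X;M)$. If $X$ is free, then $\HE^2(X;M)=0$.
\end{lemma}

\begin{proof}
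For $g\in E^1$ we have $dg=(s_1-1)(g\times g)$, which vanishes if and only if $g$ commutes with $r$.

Let $f\in E^2$ be a cocycle, and define $r_f(w)=r(w+f(c))$ for $w\in M^2$ over $c\in X^2$. The two sides of the braid relation for $r_f$ are $\sigma_1\sigma_2\sigma_1$ precomposed with the translations by
\[
s_1s_2Rf+s_1Lf+Rf\qquad\text{and}\qquad s_2s_1Lf+s_2Rf+Lf.
\]
Their difference is $df=0$. The bijectivity conditions hold for $r_f$, because the maps in question differ from those for $r$ by a translation on each fiber. So $(M,r_f)$ is a birack.

In the biquandle case, suppose that $r(c)=c$, and write $f(c)=(1-r)k$. Then $r_f$ fixes a point $w$ over $c$ if and only if $r$ fixes $w-rk$. Hence $(M,r_f)$ is a biquandle.

If $X$ is free, the surjective morphism $(M,r_f)\to X$ has a section $g$ that is a morphism. This says that $f=dg$.
\end{proof}

\subsection{Free biracks}

\begin{proposition}\label{prop:free}
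Let $F$ be the free birack (or biquandle) on a set $S$. Then $G=G(F)$ is a free group, and $F^\rhd$ is the free rack (or quandle) on $S\times G$, where $G$ acts by right multiplication. In particular, $G$ acts freely on $F$.
\end{proposition}

\begin{proof}
We construct an object with these properties and then show that it is free. For a group $K$ let $\Phi(K)$ be the free group on $S\times K$, with its right $K$-action. A cocycle $\pi\colon K\to\Phi(K)$ defines a second right action $a*g=a^g\pi(g)$. It is bijective if and only if this action is free and transitive.

{\em Step 1: a bijective cocycle.} We define free groups $1=G_0\leqslant G_1\leqslant\cdots$ with compatible cocycles $\pi\colon G_k\to\Phi(G_k)$ whose $*$-actions are free. Given $G_k$, choose a set $Q$ of representatives for the $*$-orbits other than that of $1$. Let $G_{k+1}$ be the free product of $G_k$ and the free group on letters $t_q$ for $q\in Q$. Extend the cocycle by $\pi(t_q)=q$. We have to show that the new action is free.

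First consider a reduced word $h=h_0t_{q_1}^{e_1}h_1\cdots t_{q_m}^{e_m}h_m$ with $h_i\in G_k$ and $e_i=\pm1$. Let $w_i$ be the part of it that follows $h_i$. The cocycle rule and $\pi(t_q^{-1})=(q^{-1})^{t_q^{-1}}$ give
\[
\pi(h)=b_0^{w_0}\cdots b_m^{w_m},\qquad b_i=(\alpha_i*h_i)\beta_i^{-1}\in\Phi(G_k).
\]
Here $\alpha_i=q_i$ if $i>0$ and $e_i=1$, and $\beta_i=q_{i+1}$ if $i<m$ and $e_{i+1}=-1$; in all other cases they are $1$. The cosets $G_kw_i$ are distinct, so the factors $b_i^{w_i}$ involve disjoint sets of free generators.

Suppose that $b_i=1$ for some $0<i<m$. Then $\alpha_i=\beta_i$ by the choice of $Q$, and $h_i=1$ by freeness. Since the word is reduced, this forces $\alpha_i=\beta_i=1$, that is, $(e_i,e_{i+1})=(-1,1)$. That cannot happen for two consecutive $i$. Hence $\pi(h)$ has length at least $(m-2)/2$.

Now let $b*g=b$ with $1\neq g\in G_{k+1}$. After conjugation, either $g\in G_k$, or the reduced word for $g^n$ contains at least $n$ letters $t_q^{\pm1}$ for every $n\geqslant1$. In the first case, apply the retraction $\Phi(G_{k+1})\to\Phi(G_k)$ that kills the new generators. It is $G_k$-equivariant, so $g$ has a fixed point in $\Phi(G_k)$, a contradiction. In the second case $\pi(g^n)=(b^{g^n})^{-1}b$ has bounded length, contradicting the estimate above.

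Let $G$ be the union of the $G_k$, a free group, and put $A=\Phi(G)$. The $*$-action of $G$ on $A$ is free, and it is transitive because $1*t_q=q$. So $\pi\colon G\to A$ is bijective.

{\em Step 2: a birack.} This step is an instance of~\cite[Lemma~3]{Soloviev}. Let $F$ be the free rack (or quandle) on $S\times G$. Its associated group is $A$, and the canonical map $\epsilon\colon F\to A$ is $G$-equivariant. Put $\gamma=\pi^{-1}\epsilon$ and $x^y=x^{\gamma(y)}$. Define $r$ to be the map $(u,v)\mapsto(u\rhd v,u)$ in the coordinates $(u,v)=(x^y,y)$.

Since $\pi(\gamma(x)\gamma(y))=\epsilon(u)\epsilon(v)$, the map $r$ preserves the product $\gamma(x)\gamma(y)$. As $G$ also preserves $\rhd$, the guitar coordinates on $F^n$ carry $r$ to the braiding of the rack in all places. So the braid relation holds. If $r(x,y)=(z,w)$, then $z^w=x^y\rhd y$. Acting on this equation by $(\gamma(z)\gamma(w))^{-1}=(\gamma(x)\gamma(y))^{-1}$ gives
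\[
D(z)=(x\rhd D(y))^{\gamma(x)^{-1}}.
\]
By Lemma~\ref{lem:D}, the map $y\mapsto z$ is bijective. So $F$ is a birack (or biquandle) with the given derived rack. The homomorphism $G(F)\to G$ induced by $\gamma$ is compatible with the two bijective cocycles to $A$, and hence it is an isomorphism.

{\em Step 3: the universal property.} Identify $S$ with $S\times\{1\}$, and let $\phi\colon S\to Y$ be a map to a birack (or biquandle). A morphism $F\to Y$ that extends $\phi$ induces homomorphisms $\theta\colon G\to G(Y)$ and $\phi\colon A\to A(Y)$ with
\[
\phi(s,g)=\phi(s)^{\theta(g)},\qquad\theta(t_q)=\pi^{-1}\phi(q).
\]
By induction on $k$, these equations determine $\theta$ on $G_k$ and $\phi$ on $S\times G_k$. This proves uniqueness.

Conversely, use the equations to define $\theta$ and $\phi$ recursively. The cocycles $\phi\pi$ and $\pi\theta$ agree on the $t_q$, so they are equal. The first equation defines a $\theta$-equivariant rack morphism $\phi\colon F\to Y^\rhd$, and $\theta\gamma(y)=\phi(y)$ holds in $G(Y)$. Thus $\phi$ also preserves the operation $x^y$, and it is a morphism of biracks.

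Finally, the rack morphism from $F$ to the trivial rack $S\times G$ is equivariant, so $G$ acts freely on $F$.
\end{proof}

\begin{remark}
The triple $(G,A,\pi)$ is the free skew brace on $S$. A different construction of that object is due to Orza~\cite{Orza}.
\end{remark}


\section{The comparison}\label{sec:comparison}

\subsection{Racks and quandles}

\begin{theorem}\label{main:racks}
Let $X$ be a rack or a quandle. The complex $C_{\bullet+1}(X)$ that represents $C^{\bullet+1}(X;-)$ is a projective resolution of $\Omega(X)$, and it is equivalent to $\bbL(X)$. For all $X$-modules $M$ and all $n\geqslant0$ there are natural isomorphisms
\[
\rmH^{n+1}(X;M)\cong\rmD^n(X;M)\cong\Ext_X^n(\Omega(X),M).
\]
In particular, if $X$ is free, then $\rmH^n(X;M)=0$ for all $n\geqslant2$.
\end{theorem}

\begin{proof}
Each $C^n(X;-)$ is a product of evaluation functors, so it is represented by a projective module $C_n(X)$. If $I$ is an injective module, the monomorphism $I\to\widehat I$ of Proposition~\ref{prop:kill} splits. Hence
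\[
\Hom_X(\rmH_nC_\bullet(X),I)=\rmH^n(X;I)=0\qquad(n\geqslant2).
\]
There are enough injectives, so $\rmH_nC_\bullet(X)=0$ for $n\geqslant2$. The module $\rmH_1C_\bullet(X)$ represents derivations and is therefore $\Omega(X)$. So we have a projective resolution, and $\rmH^{n+1}(X;M)\cong\Ext^n_X(\Omega(X),M)$.

If $X$ is free, then $\Omega(X)$ is projective, and these groups vanish for $n\geqslant1$. This is condition (b) of Lemma~\ref{lem:models}. Conditions (a) and (c) are clear from the definition of $C^n$, and the lemma gives the remaining statements.
\end{proof}

For the trivial modules of Example~\ref{ex:N}, the first isomorphism is Szymik's theorem. The proof has not used the computations of~\cite{FRS,FGG} for free objects.

\subsection{Biracks and biquandles}

\begin{theorem}\label{main:biracks}
Let $X$ be a birack or a biquandle. For all $X$-modules $M$ and all $n\geqslant0$ there is a natural isomorphism
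\[
\HE^{n+1}(X;M)\cong\rmD^n(X;M),
\]
and $\bbL(X)$ is equivalent to the complex of projective modules that represents $E^{\bullet+1}(X;-)$.
\end{theorem}

The proof needs two lemmas. In both of them, $F$ is a free birack or biquandle and $G=G(F)$. A $G$-module is {\em coinduced} if it has the form $\Map(G,I)$ for an abelian group $I$, with $\nu^y(g)=\nu(yg)$.

\begin{lemma}\label{lem:HY}
For every right $G$-module $N$ we have $\HY^*(F;N)\cong\rmH^*(G;N)$. These groups vanish in degrees $\geqslant2$, and also in degree $1$ if $N$ is coinduced.
\end{lemma}

\begin{proof}
First let $N=\Map(G,I)$, so that $W^n(N)=\Map(F^n\times G,I)$. Consider the bijections
\[
F^n\times G\longrightarrow F^n\times A,\qquad(c;g)\longmapsto(J(c)^g;\pi(g)).
\]
They commute with braids and with deleting the first entry. They also carry the map $(c,y;g)\mapsto(c;yg)$ to the map $(u,v;a)\mapsto(u;va)$, because $\pi(yg)=y^g\pi(g)$. So they identify $W(N)$ with the complex $W(\Map(A,I))$ of the rack (or quandle) $F^\rhd$, which is free by Proposition~\ref{prop:free}. By Example~\ref{ex:W} and Theorem~\ref{main:racks}, we get $\HY^n(F;N)=0$ for $n\geqslant2$. Also $\HY^1(F;N)=\rmH^1(G;N)=0$.

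The functors $W^n$ are exact, so $\HY^*(F;-)$ is a $\delta$-functor. It gives the invariants in degree $0$ and vanishes on coinduced modules in positive degrees. It is therefore group cohomology, and $G$ is a free group.
\end{proof}

Let $M$ be an $F$-module. Then $M^\rhd$ is a module over $F^\rhd$, and we abbreviate
\[
C^p=C^p(F^\rhd;M^\rhd),\qquad Z=\Der(F^\rhd;M^\rhd),\qquad E=E(F;M).
\]
Two groups now act on $M$. The group $A$ acts from the left, as in Section~\ref{sec:racks}. The group $G$ acts from the right through the zero section, by automorphisms of $M^\rhd$. Hence $G$ acts on $C^\bullet$, on $Z$, and on sections of $M^n\to F^n$, by $f^g(u)=f(u^{g^{-1}})^g$.

In guitar coordinates on both $F^n$ and $M^n$, an element of $E^n$ is a tuple $f=(f_1,\dots,f_n)$ with $f_j(u)\in M_{u_j}$. Braids act through $M^\rhd$, and
\[
Rf(u,y)=(f^y(u),0_y).
\]
The operator $L$ is more complicated in these coordinates. We first replace it by
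\[
L'f(v,u)=(0_v,f(u)).
\]
The relations of a braided system hold for $L'$ and $R$, because the zero section is a $G$-equivariant rack morphism. Let $E'$ be the resulting complex.

\begin{lemma}\label{lem:Eprime}
We have $\rmH^n(E')=0$ for $n\geqslant3$.
\end{lemma}

\begin{proof}
For $u\in F^{n+1}$, writing out the braids gives
\begin{align*}
L'_if(u)&=(f_1,\dots,f_{i-1},\xi_i,f_i,\dots,f_n),\\
R_if(u)&=(f^{u_i}_1,\dots,f^{u_i}_{i-1},0,u_i^{-1}f^{u_i}_i,\dots,u_i^{-1}f^{u_i}_n).
\end{align*}
The functions in the first line are evaluated at $\partial_iu$, and those in the second at $\partial'_iu$. The element $\xi_i\in M_{u_i}$ is determined by $f_1\rhd(\cdots\rhd(f_{i-1}\rhd\xi_i))=0$.

Filter $E'$ by letting the $p$-th term, for $p\geqslant1$, consist of the $f$ with $f_j=0$ for all $j<p$. This filtration is finite in each degree. For such an $f$ we have $\xi_i=0$ if $i\leqslant p$. So $df$ lies in the $p$-th term again, and
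\begin{equation}\label{eq:graded}
(df)_p(u)=\sum_{i>p}(-1)^i\big(f_p(\partial_iu)-f_p^{u_i}(\partial'_iu)\big).
\end{equation}
Regard $f_p$ as a function of $(u_{p+1},\dots,u_n)$ with values in $C^p$. Then~\eqref{eq:graded} is $(-1)^p$ times the differential of $W(C^p)$ in guitar coordinates. So the $p$-th graded piece is $W^{\bullet-p}(C^p)$.

This remains true for biquandles. Indeed, by~\eqref{eq:norm} a normalized $f$ in the $p$-th term has $f_p(u)=0$ whenever $u_i=u_{i+1}$ for some $i\neq p$. Conversely, any function $f_p$ with this property extends to such an $f$: put $f_{p+1}(u)=-u_p^{-1}f_p(u)$ if $u_p=u_{p+1}$, and let all other values be zero.

Since $G$ acts freely on $F$, the modules $C^p$ are coinduced. By Lemma~\ref{lem:HY}, the cohomology of the $p$-th graded piece is $(C^p)^G$, concentrated in degree $p$. The map
\[
(C^n)^G\longrightarrow(E')^n,\qquad f\longmapsto(0,\dots,0,f),
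\]
is a chain map. Indeed, the $n$-th component of the differential vanishes by~\eqref{eq:graded}, and the last one is~\eqref{eq:d} because $\xi_{n+1}=-\tau(f(\partial_{n+1}u))(u_{n+1})$. If we filter the source by degree, this map is a quasi-isomorphism on the graded pieces, and hence a quasi-isomorphism.

By Theorem~\ref{main:racks} for the free rack (or quandle) $F^\rhd$, the sequence
\[
0\longrightarrow Z\longrightarrow C^1\longrightarrow C^2\longrightarrow\cdots
\]
is exact. It is a resolution by coinduced modules, so $\rmH^n(E')\cong\rmH^{n-1}(G;Z)$. This vanishes for $n\geqslant3$ because $G$ is free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:biracks}]
We check the conditions of Lemma~\ref{lem:models}. In guitar coordinates, the group $E^n(Y;M)$ and its normalization depend only on the set $Y$ over $X$. This is (a). Condition (c) follows from Lemma~\ref{lem:low} and~\eqref{eq:norm}. By Lemma~\ref{lem:low} again, it remains to prove $\rmH^n(E)=0$ for $n\geqslant3$ and a free object $F$. We will construct a complex $U$ and exact sequences
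\begin{gather}
0\longrightarrow E'\longrightarrow U\longrightarrow W(Z)\longrightarrow0,\label{eq:first}\\
0\longrightarrow E\longrightarrow U\longrightarrow W(Z')\longrightarrow0,\label{eq:second}
\end{gather}
for another $G$-module $Z'$. This suffices. By Lemmas~\ref{lem:HY} and~\ref{lem:Eprime}, the first sequence gives $\rmH^n(U)=0$ for $n\geqslant3$. The second one then shows that $\rmH^n(E)$ is a quotient of $\HY^{n-1}(F;Z')=0$.

{\em Step 1: the operator $L$.} For $m\in M_y$ define a section $\psi(m)$ by $\psi(m)(x^y)=(0_x)^m$. It is a composite of rack morphisms, so we obtain additive maps $\psi\colon M_y\to Z$. For $m'\in M_x$ we have
\[
(m')^m=(m')^y+\psi(m)(x^y).
\]
Let $m=(m_1,\dots,m_n)$ lie over $(x_1,\dots,x_n)$, in the original coordinates, and put $g=x_1\cdots x_n$. By induction,
\[
(m')^{m_1\cdots m_n}=(m')^g+\Sigma(m)(x^g),\qquad\text{where }\Sigma(m)=\sum_i\psi(m_i)^{x_{i+1}\cdots x_n}\in Z.
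\]
The map $\Sigma$ is additive on fibers. It is invariant under braids, since the product $m_1\cdots m_n$ in $G(M)$ is. It induces maps $\Sigma\colon E^n\to W^n(Z)$ that commute with braids, with $L$, and with $R$. In guitar coordinates the operator $L$ of $E$ now reads
\begin{equation}\label{eq:L}
Lf(v,u)=\big((\Sigma f)(u)(v),\,f(u)\big).
\end{equation}

{\em Step 2: the complex $U$.} Let $U^n=E^n\oplus W^n(Z)$, with braids and $R$ acting on the summands separately. In guitar coordinates define
\[
L(f,h)(v,u)=\big((h(u)(v),f(u)),\ h(u)\big).
\]
Clearly $L\sigma_i=\sigma_{i+1}L$. With $u'=u^{y^{-1}}$, both $LR(f,h)$ and $RL(f,h)$ take the value
\[
\big((h(u')^y(v),f(u')^y,0_y),\ h(u')^y\big)
\]
at $(v,u,y)$. With $\eta=h(u)$ we have
\[
LL(f,h)(v,v',u)=\big((\eta(v),\eta(v'),f(u)),\ \eta\big).
\]
This section is invariant under $\sigma_1$ because $\eta$ is a rack morphism. So $U$ is a braided system. The pairs $(f,0)$ form the subsystem $E'$, with quotient $W(Z)$. This gives~\eqref{eq:first}.

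{\em Step 3: the second sequence.} By~\eqref{eq:L}, the map $f\mapsto(f,\Sigma f)$ embeds the system $E$ into $U$. We identify the quotient with $\Map(F^n,Z)$ by $(f,h)\mapsto h-\Sigma f$, and return to the original coordinates. Let $c=(x_1,\dots,x_n)$ and $g=x_1\cdots x_n$. Applying $L$ and $R$ to $(0,h)$ shows that the induced operators are
\[
Lh(y,c)=h(c)-\psi\big(h(c)^{g^{-1}}(y)\big)^g,\qquad Rh(c,y)=h(c)^y.
\]
After the substitution $k(c)=h(c)^{g^{-1}}$ they become
\[
Lk(y,c)=y\cdot k(c),\qquad Rk(c,y)=k(c),\qquad\text{where }y\cdot\eta=\big(\eta-\psi(\eta(y))\big)^{y^{-1}}.
\]

We claim that $\eta\mapsto y\cdot\eta$ is invertible. For homomorphisms $a$ and $b$, the map $1-ab$ is invertible if $1-ba$ is. So it suffices to show that $m\mapsto m-\psi(m)(y)$ is invertible on $M_y$. The equation $D(m)^m=m$ shows that this map is $m\mapsto D(m)^y$. It is bijective by Lemma~\ref{lem:D}, applied to $M$ and to $F$.

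The relation $\sigma_1LL=LL$ passes to the quotient, where it says that $x\cdot(y\cdot\eta)$ is invariant under $r$. So we have a left action of $G$ on $Z$. Let $Z'$ be the corresponding right module. The substitution $k(c)\mapsto g^{-1}\cdot k(c)$ identifies the quotient with $W(Z')$, and this gives~\eqref{eq:second}.

In the biquandle case, a pair $(f,h)$ is normalized if and only if $f$ and $h$ are, and $\Sigma$ preserves normalized sections because it is invariant under braids. So both sequences are exact for the normalized complexes as well.
\end{proof}


\section{Consequences}\label{sec:consequences}

\subsection{Knots}

The Alexander--Beck module of a knot $K$ is $\Omega(\mathrm{Q}K)$, where $\mathrm{Q}K$ is the knot quandle~\cite{Szymik:Alexander}. The higher Alexander--Beck modules of~\cite{Szymik} are the homology modules of $\bbL(\mathrm{Q}K)$. The associated group of $\mathrm{Q}K$ is the knot group $\pi K$, so Proposition~\ref{prop:omega} and Theorem~\ref{main:racks} determine all of them.

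\begin{corollary}
The Alexander--Beck module of a knot $K$ is $\mathrm{Q}K\times\bbZ[\pi K]$, and the higher Alexander--Beck modules are zero.
\end{corollary}

More generally, for every rack and every quandle, Quillen's universal coefficient spectral sequence
\[
\Ext_X^p(\rmH_q\bbL(X),M)\Longrightarrow\rmD^{p+q}(X;M)
\]
is concentrated on the line $q=0$, just as it is for groups. We make no such claim for biracks or biquandles.

\subsection{The usual Yang--Baxter cohomology}

The following example shows that Theorem~\ref{main:biracks} fails with $\HY$ in place of $\HE$.

\begin{example}\label{ex:point}
Let $X$ be the singleton, and let $M$ be an abelian group with $r(a,b)=(b,a)$. Both $L_i$ and $R_i$ insert a zero in the $i$-th place, so $d=0$. For the theory of biracks we get $\rmD^n(X;M)\cong M^{n+1}$, whereas $\HY^{n+1}(X;M)\cong M$. For the theory of biquandles, \eqref{eq:norm} gives $\rmD^0\cong\rmD^1\cong M$ and $\rmD^n=0$ for $n\geqslant2$, whereas $\HY^2(X;M)=0$.
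\end{example}

The groups $\HY^*$ are nevertheless derived functors.

\begin{corollary}
Let $X$ be a birack or biquandle with cotriple resolution $F_\bullet$, and let $N$ be an abelian group. For all $n\geqslant0$ there is a natural isomorphism
\[
\HY^{n+1}(X;N)\cong\rmH^n\Hom(G(F_\bullet),N).
\]
\end{corollary}

\begin{proof}
The differential $W^0(N)\to W^1(N)$ is zero, and the $1$-cocycles are the homomorphisms from the structure group to $N$. Apply Lemma~\ref{lem:models} to the part of $W(N)$ in positive degrees. Condition (a) holds in guitar coordinates, and condition (b) is Lemma~\ref{lem:HY}.
\end{proof}

For a rack, the homomorphisms from the associated group to $N$ are exactly the derivations into the trivial module. For a birack the corresponding two functors differ. This is why Szymik's theorem has two distinct extensions to general solutions of the Yang--Baxter equation.


\end{document}
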